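# Loss of memory in the one-dimensional coagulation-diffusion process by the empty-interval method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empty-interval method gives the correlation functions of the one-dimensional coagulation-diffusion process. At late times, each of them forgets the initial state. We determine on which length scale the *whole distribution* does so. If the initial gaps have a finite fifth moment, no observable on $L\le t^{5/2-\varepsilon}$ sites can asymptotically distinguish the system from one started on a filled lattice. No mixing assumption is needed. For translation-invariant states that almost surely contain vacancies, the two systems can be told apart when $L\gg t^{5/2}$, so the exponent is exact. The known correlation functions give loss of memory only for $L\ll t^{3/2}$. For independent gaps with tail index $\alpha>1$, the memory length is $t^{\min(\alpha,5)/2+o(1)}$, so the moment exponent five is also optimal.

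**Keywords:** exact results, diffusion, correlation functions, universality, total variation distance

## 1. Introduction

In low dimensions, diffusion-limited reactions are governed by fluctuations, and their late stages are expected to be universal. The standard example is the *coagulation-diffusion process* $A+A\to A$, which describes exciton fusion on polymer chains [1]. Each site of $\mathbb Z$ is vacant or holds one particle. A particle hops to each neighbouring site with rate one and merges with any particle it finds there. The concentration decays as $t^{-1/2}$, and typical distances grow like the diffusion length
$$\ell=\sqrt{8t}.$$

The model is solvable because the probabilities of empty intervals obey closed equations [2, 3]. Durang, Fortin, Del Biondo, Henkel and Richert [4] solved the two-interval equation for arbitrary translation-invariant initial states. They found that the concentration and the two-point correlator approach those of the initially filled lattice, with corrections of relative order $\ell^{-2}$ when the relevant moments are finite.

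All equal-time correlators are now known. They are Pfaffians for deterministic initial configurations and averages of Pfaffians for random ones [5, 6]. Recent work classifies the entrance laws [7], treats the ring [8], and covers general nearest-neighbour dynamics together with a central limit theorem [9]. Convergence of the full distribution to that of the filled lattice is established on windows of size proportional to $\ell$ [5].

An observer who sees a long stretch of the chain can use all correlations at once, and small corrections may then add up. Let $P_t^\mu$ be the distribution at time $t$ for the initial state $\mu$, and let $\mathbf 1$ denote the filled lattice. The best that any measurement can do is given by the total variation distance
$$d(L,t)=\max_B\big|P^\mu_t(B)-P^{\mathbf 1}_t(B)\big|, \tag{1.1}$$
where $B$ runs over the events on the sites $1,\dots,L$. If both systems are run with the same hops, the concentration found in [4] shows that they differ on about $L\ell^{-3}$ sites. Hence $d(L,t)$ is small for $L\ll t^{3/2}$. To our knowledge, this is the best bound available from earlier work.

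We show that the true threshold is $L=t^{5/2+o(1)}$. Between the two scales, the jointly run systems differ on a diverging number of sites, and yet no measurement can tell their distributions apart.

The proof has two steps. First, the empty-interval solution lets us trade the many small gaps of the initial state for a few large, randomly placed ones. Second, a rare large gap can be imitated by the dynamics, so its statistical cost is quadratic in its probability. The first step is a replacement argument in the manner of Lindeberg [10]. It uses anticommuting generating functions, as introduced for the Glauber chain [11, 12]. The quadratic gain in the second step is analogous to one used for mixing times [13, 14].

Section 2 recalls the solution for any number of intervals. Section 3 treats local changes of the initial state, and section 4 derives the general bound. Section 5 determines the memory length, and section 6 concludes. Three appendices contain the technical proofs. Throughout, $t\ge1$, and $C,c$ denote positive constants that may change from line to line.

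## 2. Multi-interval probability

### 2.1. Equations of motion

We label the bond between the sites $x-1$ and $x$ by $x$. For a set of bonds $X=\{x_1<\dots<x_{2n}\}$, let $E(X,t)$ be the probability that the intervals of sites $[x_1,x_2),\dots,[x_{2n-1},x_{2n})$ are all empty, with $E(\emptyset,t)=1$. By inclusion–exclusion, these numbers determine the distribution. The same is true for finite signed measures.

Particles enter or leave the intervals only across the bonds of $X$. This gives [3, 4, 6]
$$\partial_tE(X,t)=\sum_{j=1}^{2n}\Delta_jE(X,t). \tag{2.1}$$
Here $\Delta_j$ is the lattice Laplacian in $x_j$, and two endpoints that come to coincide are both dropped.

### 2.2. General solution

Introduce anticommuting variables $\theta_x$. For an initial state $\nu$, set
$$Z_\nu(t)=\sum_XE(X,t)\,\theta_X,\qquad \theta_X=\theta_{x_1}\cdots\theta_{x_{2n}}.$$
Write $\theta(f)=\sum_yf(y)\theta_y$, and let $G_t(x)=e^{-2t}I_x(2t)$ be the lattice heat kernel. Let $T_t$ be the substitution $\theta_x\mapsto\theta(G_t(\cdot-x))$.

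**Lemma 2.1.** *Let $Y$ be an even polynomial in the $\theta_x$. A signed measure with generating function $YZ_\nu(0)$ evolves into one with generating function $(T_tY)Z_\nu(t)$.*

**Proof:** Let $\mathcal L$ be the derivation with $\mathcal L\theta_x=\theta_{x+1}+\theta_{x-1}-2\theta_x$. Equation (2.1) reads
$$\partial_tZ=\mathcal LZ+2\sum_x\theta_x\theta_{x+1}Z,$$
where the last term accounts for coinciding endpoints. Since $\partial_tT_tY=\mathcal LT_tY$, the product $(T_tY)Z_\nu(t)$ solves this equation. Bounded solutions are unique, by induction on the degree. q.e.d.

A *gap* is a maximal run $[a,b)$ of vacant sites, and its length is $g=b-a$. For a configuration $\eta$ with finitely many vacant sites,
$$Z_\eta(0)=\prod_{\text{gaps}}Y_{a,b},\qquad Y_{a,b}=\sum_{X\subset[a,b],\ \#X\text{ even}}\theta_X . \tag{2.2}$$
Indeed, the intervals described by $X$ are empty exactly when each of them lies in a gap. Since $Z_{\mathbf 1}(0)=1$, we obtain $Z_\eta(t)=(T_tZ_\eta(0))Z_{\mathbf 1}(t)$. In degree four, this is the lattice form of the three-term decomposition of [4].

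### 2.3. Ancestors

Realise the hops by independent Poisson arrows $x\to x\pm1$, each of which carries along any particle at $x$. The starting sites that lead into $[x,y)$ at time $t$ form an interval, the *ancestors* of $[x,y)$. Followed backwards in time, the ends of such intervals are coalescing simple random walks with kernel $G_t$.

For a simple random walk $S$ started at zero, Doob's inequality applied to $e^{\pm S/\ell}$ gives
$$\Pr\Big(\max_{s\le2t}|S_s|\ge r\Big)\le Ce^{-r/\ell}. \tag{2.3}$$
For any initial state, the occupation probability of a site is at most its value for the filled lattice, which is $e^{-4t}[I_0(4t)+I_1(4t)]\le C/\ell$.

We also need a known negative-correlation property [15, 16].

**Lemma 2.2.** *For a deterministic initial configuration, the probability that $n$ distinct sites are all occupied is at most the product of their occupation probabilities.*

**Proof:** Let $f_s(I)$ be the probability that the interval $I$ contains a particle at time $s$. Let $I_i(s)$ be the interval of ancestors, at time $t-s$, of the $i$th site. Each $f_{t-s}(I_i(s))$ is a martingale. As long as all intervals are non-empty, two of them jump together only at a common endpoint. One then grows and the other shrinks. Since $f$ is increasing in $I$, the product of the $n$ martingales is a supermartingale. Now compare $s=0$ with $s=t$. q.e.d.

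Let $N$ be the number of particles in a finite set $W$ at time $t$. It follows that
$$\operatorname{Var}N\le C\,\#W/\ell,\qquad \langle z^N\rangle\le e^{C(z-1)\#W/\ell}\quad(z\ge1). \tag{2.4}$$
The first bound holds for deterministic initial configurations. The second holds for all initial states, by averaging.

## 3. Local changes of the initial state

### 3.1. From empty intervals to distributions

Fix $\Lambda\ge1$ and consider polynomials in the $\theta_x$ with $0\le x\le\Lambda$. We pass to the finite differences
$$\varphi_r=\sum_{x=0}^r(-1)^{r-x}\binom rx\theta_x,\qquad\text{so that}\qquad\theta_x=\sum_{r=0}^x\binom xr\varphi_r .$$
A monomial $\varphi_{r_1}\cdots\varphi_{r_n}$ with $r_1<\dots<r_n$ is assigned the *order* $w=\sum_j(r_j+1)$ and the *size* $(2\Lambda)^{-w}\prod_jr_j!$. For a polynomial $Y$, let $|Y|$ be the sum of the sizes of its monomials, weighted by the absolute values of their coefficients. Then $|YY'|\le|Y||Y'|$, and
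$$|\theta_x|\le\sum_{r\ge0}\frac{\Lambda^r}{(2\Lambda)^{r+1}}=\frac1\Lambda,\qquad|\theta_{x+1}-\theta_x|\le\sum_{r\ge1}\frac{r\Lambda^{r-1}}{(2\Lambda)^{r+1}}=\frac1{\Lambda^2}.$$
Hence $|\theta_x\theta_y|=|\theta_x(\theta_y-\theta_x)|\le|y-x|\Lambda^{-3}$. For a gap of length $g$, this gives
$$|Y_{a,b}-1|\le\sum_{k\ge1}\binom{g+1}{2k}\,g\,\Lambda^{-2k-1}\le C(g/\Lambda)^3. \tag{3.1}$$

The next lemma, proven in appendix A, controls all observables at once. We write $Y_{\le K}$ for the part of $Y$ of order at most $K$. The *mass* of a signed measure is the sum of the masses of its positive and negative parts.

**Lemma 3.1.** *There is an absolute constant $C_1$ with the following property. If $C_1\Lambda\le\ell$, then for every initial state $\nu$, every even $Y$ and every $K\ge0$, the series $(T_tY)Z_\nu(t)$ generates a signed measure of mass at most*
$$|Y_{\le K}|+(C_1\Lambda/\ell)^K|Y|.$$

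### 3.2. Replacing a small gap by large ones

Up to any fixed order, a gap is equivalent to a combination of a fixed number of large gaps. The proof is in appendix B.

**Lemma 3.2.** *For each $K$ there are constants $\delta\in(0,\frac12)$ and $C$, and numbers $0<u_1<v_1<\dots<u_M<v_M<\frac12$, with the following property. Let $a_i,b_i$ be integers within $\delta\Lambda$ of $u_i\Lambda,v_i\Lambda$. Then $0<a_1<b_1<\dots<a_M<b_M<\Lambda/2$. Moreover, for all integers $0\le a<b\le\Lambda$ there are real numbers $c_i$ with $|c_i|\le C((b-a)/\Lambda)^3$ such that*
$$Y_{a,b}-1-\sum_{i=1}^Mc_i\,(Y_{a_i,b_i}-1)$$
*has no term of order at most $K$.*

### 3.3. Effect of rare large gaps

**Lemma 3.3.** *Let $1\le\Lambda\le\ell$, and let $\zeta$ be a configuration. Consider finitely many disjoint zones $[a_i,b_i)$ of length at most $\Lambda$. Assume that the sites $a_i-1$ and $b_i$ are occupied in $\zeta$ and lie in no zone. Obtain $\zeta'$ by emptying zone $i$ with probability $p_i$, independently for each $i$. Then, for every $K$,*
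$$d_{\rm TV}\big(P^\zeta_t,P^{\zeta'}_t\big)^2\le C_K\sum_i\big[p_i^2+p_i(\Lambda/\ell)^K\big].$$

**Proof:** Run a coalescing system from the particles outside the zones, and call its set of paths $\Gamma$. Independently, run a separate coalescing system from each zone, and erase each of its paths from the first time it meets $\Gamma$. Nearest-neighbour paths cannot cross without meeting. The remaining paths of different zones are therefore separated by $\Gamma$, and the union of all paths is the process started from $\zeta$.

Let $\xi_i$ be the set of particles of zone $i$ that remain at time $t$. Given $\Gamma$, the $\xi_i$ are independent, with laws $q_i$. For $\zeta'$, these laws become $q_i'=(1-p_i)q_i+p_i\delta_\emptyset$. Put $h_i=q_i(\emptyset)$. The squared Hellinger distance $H_i^2=\frac12\sum(\sqrt{q_i}-\sqrt{q_i'})^2$ satisfies
$$H_i^2\le\min\big(p_i,\ p_i^2/h_i\big).$$
The first bound is the total variation bound. The second follows from $\sum(q_i-q_i')^2/q_i=p_i^2(1/h_i-1)$.

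Squared Hellinger distances are subadditive over products, and $d_{\rm TV}^2\le2H^2$. Averaging over $\Gamma$ thus gives, for any $h_*>0$,
$$d_{\rm TV}^2\le2\sum_i\big[p_i^2/h_*+p_i\Pr(h_i<h_*)\big].$$
Appendix C provides an $h_*>0$, depending only on $K$, such that $\Pr(h_i<h_*)\le C_K(\Lambda/\ell)^K$. q.e.d.

## 4. General bound for an arbitrary configuration

We can now compare any configuration with the filled lattice, on the whole chain.

**Theorem 4.1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $t\ge1$ and all configurations $\eta$ with finitely many vacant sites,*
$$d_{\rm TV}\big(P^\eta_t,P^{\mathbf 1}_t\big)^2\le C_\varepsilon\,\ell^{\varepsilon}\sum_{\text{gaps of }\eta}\Big(\frac g\ell\Big)^5 . \tag{4.1}$$

**Proof:** Fix $\gamma\in(0,1)$ and an integer $K\ge2/\gamma$. Put
$$\Lambda=\ell^{1-\gamma},\qquad \Sigma=\sum_{\text{gaps}}(g/\Lambda)^5 .$$
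We show that $d_{\rm TV}^2\le C\Sigma$, with $C$ depending only on $\gamma$. This is (4.1) with $\varepsilon=5\gamma$.

We may assume that $\eta\ne\mathbf 1$ and that $\Sigma$ is below a small constant of our choice, since the claim is otherwise trivial. Consecutive particles are then at distance at most $\delta\Lambda$. Also $\Sigma\ge\Lambda^{-5}$, so $\Lambda$ is large and $C_1\Lambda\le\ell$.

*Blocks and zones.* Cut the chain at particles of $\eta$ into blocks of length between $\Lambda/2$ and $\Lambda$. Each gap lies in one block. For block $j$, put
$$e_j=\sum_{\text{gaps in }j}(g/\Lambda)^3 .$$
The lengths of the gaps in a block add up to at most $\Lambda$, so the Cauchy–Schwarz inequality bounds $e_j^2$ by the block's contribution to $\Sigma$. In addition, $(\Lambda/\ell)^K\le\Lambda^{-2}\le(g/\Lambda)^2$ for every gap. Therefore
$$\sum_je_j^2\le\Sigma,\qquad(\Lambda/\ell)^K\sum_je_j\le\Sigma. \tag{4.2}$$

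In each block, measure positions from its left end. Choose zones $[a_i,b_i)$ as in lemma 3.2, with $a_i-1$ and $b_i$ occupied in $\eta$. Every gap then lies inside one zone or outside all of them. Apply lemma 3.2 to each gap of the block, and add the resulting coefficients. With $Y_i=Y_{a_i,b_i}$, we obtain numbers $c_i=O(e_j)$ such that
$$R_j=\sum_ic_i(Y_i-1)-\sum_{\text{gaps in }j}(Y_{a,b}-1)$$
has no term of order at most $K$. By (3.1), $|R_j|\le Ce_j$.

*Two auxiliary states.* Write $c_i=p_i^+-p_i^-$, where $p_i^\pm$ are the positive and negative parts. They are at most one because $\Sigma$ is small. Let $\eta^+$ be the filled lattice with the zones emptied independently with probabilities $p_i^+$. Let $\eta^-$ be the configuration $\eta$ with the zones emptied independently with probabilities $p_i^-$. Lemma 3.3 and (4.2) give
$$d_{\rm TV}\big(P^{\mathbf 1}_t,P^{\eta^+}_t\big)^2\le C\Sigma,\qquad d_{\rm TV}\big(P^{\eta}_t,P^{\eta^-}_t\big)^2\le C\Sigma. \tag{4.3}$$

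*Comparison of the auxiliary states.* By (2.2) and independence, $Z_{\eta^\pm}(0)=\prod_jB_j^\pm$. The block factors are
$$B_j^+=\prod_i\big[1+p_i^+(Y_i-1)\big],$$
$$B_j^-=\prod_{\text{gaps outside zones}}Y_{a,b}\ \cdot\ \prod_i\Big[(1-p_i^-)\prod_{\text{gaps in zone }i}Y_{a,b}+p_i^-Y_i\Big].$$
Expand the products, using (3.1) and the submultiplicativity of $|\cdot|$. The terms of first order in $e_j$ combine to $R_j$, so
$$|B_j^+-B_j^--R_j|\le Ce_j^2. \tag{4.4}$$

Now change one block at a time. Let $\nu_j$ be the state that agrees with $\eta^+$ to the left of block $j$, is filled in block $j$, and agrees with $\eta^-$ to the right of it. By lemma 2.1,
$$Z_{\eta^+}(t)-Z_{\eta^-}(t)=\sum_j\big[T_t(B_j^+-B_j^-)\big]Z_{\nu_j}(t),$$
and only finitely many terms are non-zero. Each $\nu_j$ is a probability measure, so lemma 3.1 applies to each term. With (4.4) and (4.2), it gives
$$d_{\rm TV}\big(P^{\eta^+}_t,P^{\eta^-}_t\big)\le C\sum_j\big[e_j^2+(\Lambda/\ell)^Ke_j\big]\le C\Sigma .$$
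Since $\Sigma\le\sqrt\Sigma$, this bound, (4.3) and the triangle inequality give $d_{\rm TV}\le C\sqrt\Sigma$. q.e.d.

## 5. Memory length

### 5.1. General initial states

Let $g(x)$ be the length of the initial gap that contains $x$, with $g(x)=0$ if $x$ is occupied. For $1<\beta\le5$, consider the condition
$$\sup_x\big\langle g(x)^{\beta-1}\big\rangle<\infty. \tag{5.1}$$
For a translation-invariant state, let $E_r$ be the initial probability of an empty interval of length $r$. Then $E_r\le\Pr(g(0)\ge r)$ and $\Pr(g(0)\ge2r)\le2E_r$. So (5.1) is equivalent to $\sum_rr^{\beta-2}E_r<\infty$ and involves only the single-interval probability. Since a gap is sampled in proportion to its length, it says that the gaps have a finite moment of order $\beta$.

**Theorem 5.1.**

(a) *If $\mu$ satisfies (5.1), then for every $\varepsilon>0$ there is a constant $C$ such that*
$$d(L,t)\le C\,\big(L/\ell^{\beta-\varepsilon}\big)^{1/2}\qquad(t\ge1,\ L\ge\ell).$$

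(b) *If $\mu$ is translation-invariant and gives probability zero to the filled lattice, then $d(L,t)\to1$ whenever $L/\ell^5\to\infty$.*

**Proof of (a):** Let $W$ consist of the sites within distance $\ell^{1+\gamma}$ of the window, so that $\#W\le3L\ell^\gamma$. Given the initial configuration $\eta$, fill all sites outside $W$ and call the result $\eta'$. This affects the window only if the path from one of the two sites adjacent to $W$ reaches it. By (2.3), that has probability at most $Ce^{-\ell^\gamma}$.

With $\Lambda=\ell^{1-\gamma}$, theorem 4.1 gives
$$d_{\rm TV}\big(P_t^{\eta'},P_t^{\mathbf 1}\big)^2\le C\min\Big(1,\sum_{\text{gaps of }\eta'}\frac{g^5}{\Lambda^5}\Big)\le C\sum_{\text{gaps of }\eta'}\frac{g^\beta}{\Lambda^\beta}\le\frac{C}{\Lambda^{\beta}}\sum_{x\in W}g(x)^{\beta-1}.$$
Average over $\eta$, using the convexity of $d_{\rm TV}$ and Jensen's inequality. This yields $d(L,t)^2\le CL\ell^{-\beta+6\gamma}$, and $\gamma$ is arbitrary.

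**Proof of (b):** We count the particles in the window. Call their number $N$, and condition on $\eta$.

A site $y$ has the single ancestor $z$ exactly when the backward walks from $y,y+1$ reach $z,z+1$ without meeting. By the Karlin–McGregor formula [17], this has probability
$$G_t(y-z)^2-G_t(y-z+1)\,G_t(y-z-1).$$
The sum of this expression over all $y\in\mathbb Z$ is
$$G_{2t}(0)-G_{2t}(2)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,(1-\cos2q)\,e^{-4t(1-\cos q)}\ge c\,\ell^{-3}.$$
If $z$ lies in the middle third of the window, the sites $y$ outside the window contribute at most $Ce^{-L/3\ell}=o(\ell^{-3})$, by (2.3).

When $z$ is vacant in $\eta$, each such event leaves $y$ occupied for the filled lattice and vacant for $\eta$. For a given $y$, the events for different $z$ are disjoint. Hence
$$\langle N\rangle_{\mathbf 1}-\langle N\rangle_\eta\ge c\,\ell^{-3}V_L,$$
where $V_L$ is the number of initial vacancies in the middle third.

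By the ergodic theorem, $V_L/L$ converges almost surely. The limit is positive because $\eta\neq\mathbf 1$ almost surely. By (2.4), the standard deviation of $N$ is at most $C(L/\ell)^{1/2}$ in both systems. The difference of the means exceeds this by a factor of order $(L/\ell^5)^{1/2}$. Chebyshev's inequality now shows that the event
$$N<\langle N\rangle_{\mathbf 1}-(L/\ell)^{1/2}(L/\ell^5)^{1/4}$$
has probability tending to zero for the filled lattice and to one for $\mu$. q.e.d.

### 5.2. Application

Uncorrelated particles of concentration $c_0\in(0,1)$, the example treated in [4], satisfy both parts of the theorem with $\beta=5$. So do all translation-invariant states with bounded gaps that almost surely contain vacancies, however strongly they are correlated. For all these states, as $t\to\infty$,
$$d(L,t)\to\begin{cases}0&\text{if }L\le t^{5/2-\varepsilon},\\[2pt]1&\text{if }L\gg t^{5/2}.\end{cases}$$
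Broad gap distributions shorten the memory length.

**Corollary 5.2.** *Let $\mu$ be a stationary renewal state whose spacings exceed $r$ with probability of order $r^{-\alpha}$, where $\alpha>1$. Put $\sigma=\min(\alpha,5)$. Then, for every $\varepsilon>0$ and as $t\to\infty$, we have $d(L,t)\to0$ if $L\le\ell^{\sigma-\varepsilon}$ and $d(L,t)\to1$ if $L\ge\ell^{\sigma+\varepsilon}$.*

**Proof:** The distance $d(L,t)$ increases with $L$. Condition (5.1) holds for all $\beta<\sigma$, which gives the first claim. For $\alpha\ge5$, the second claim is theorem 5.1(b).

For $\alpha<5$, it suffices to take $L=\lceil\ell^{\alpha+\varepsilon}\rceil$. Choose $0<\gamma<\varepsilon/\alpha$. The window contains of order $L$ independent spacings, so with probability tending to one it contains a gap longer than $3\ell^{1+\gamma}$. By (2.3), the middle third of such a gap is empty at time $t$, with probability tending to one. For the filled lattice, an interval is empty only if the backward walks from its ends have met. The probability of an empty interval of length $\ell^{1+\gamma}$ anywhere in the window is therefore at most $CLe^{-\ell^\gamma/2}\to0$. q.e.d.

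### 5.3. Extensions

By the triangle inequality, theorem 5.1(a) also bounds the distance between any two initial states that satisfy (5.1).

The same bound holds for the whole history of the window between the times $t$ and $2t$. By the Markov property, (4.1) applies to the entire future after time $t$, and (2.3) localises the process up to time $2t$. This covers multi-time observables such as those studied in [18].

Pair annihilation $A+A\to\emptyset$ is obtained at each fixed time by retaining every particle of the coagulation process with probability $\frac12$, provided the initial state is thinned in the same way [5, 6]. Thinning cannot increase the total variation distance. So theorem 5.1(a) also holds for annihilation from thinned initial states, with the uncorrelated state of concentration $\frac12$ in place of the filled lattice.

## 6. Conclusions

We have extended the independence of the initial state from individual correlation functions to the complete distribution on large windows. The results are the following.

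1. The squared total variation distance to the initially filled lattice is bounded by the sum of $(g/\ell)^5$ over the initial gaps, up to a factor $C_\varepsilon\ell^\varepsilon$.
2. For translation-invariant states with vacancies and a finite fifth moment of the gaps, the memory length is $t^{5/2+o(1)}$. Equivalently, a window of $L$ sites forgets its initial state at time $L^{2/5+o(1)}$, long before the time $L^{2/3}$ at which the mean number of discrepancies falls to order one.
3. Counting particles already attains this exponent, and no higher correlation improves on it.
4. For independent gaps with tail index $\alpha<5$, the memory length is $t^{\alpha/2+o(1)}$, and it is set by the largest initial gap.

We have not removed the factor $\ell^\varepsilon$. The behaviour of $d(L,t)$ for $L$ proportional to $t^{5/2}$ remains open.

## Appendix A. Proof of lemma 3.1

For a function $f$ on $\mathbb Z$, put
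$$[f]=\sup_y\,e^{\kappa|y|/\ell}\big(|f(y)|+\ell\,|f(y+1)-f(y)|\big),$$
where the absolute constant $\kappa$ is fixed below. We first show that $\theta(f_1)\cdots\theta(f_{2k})Z_\nu(t)$ generates a signed measure of mass at most
$$(2k)!\,C^{2k}\prod_j[f_j]. \tag{A1}$$

*Action of one factor.* Encode a finite set of bonds $X$ by the sequence $A_y=\#\{x\in X:x\le y\}\bmod2$. For even $X$, this is the indicator of the union of its intervals. A series in the $\theta_x$ thereby becomes a function $m(A)$. Multiplication by $\theta_a$ acts as
$$(\theta_am)(A)=(A_a-A_{a-1})\,m^{(a)}(A),$$
where $m^{(a)}$ is $m$ evaluated with all entries $A_y$, $y\ge a$, reversed. Indeed, $A_a-A_{a-1}$ vanishes unless $a\in X$, and in that case it is the sign needed to move $\theta_a$ into place.

Call $m$ a *pattern* if it is the indicator that $A$ takes prescribed values on a set of marked sites. On even sets $X$, a configuration $\xi$ is represented by the pattern $\prod_{y\in\xi}(1-A_y)$. Only these values enter after an even number of multiplications. Summation by parts gives
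$$\theta(f)m=\sum_yA_y\big[f(y)m^{(y)}-f(y+1)m^{(y+1)}\big]=:\sum_yc_ym_y .$$
If $y$ is unmarked, then $m^{(y)}=m^{(y+1)}$ and $c_y=f(y)-f(y+1)$. If $y$ is marked, exactly one of the two terms survives, and $c_y$ equals $f(y)$ or $-f(y+1)$. In both cases $m_y$ is a pattern in which $y$ is marked. Its values are unchanged to the left of $y$ and reversed to the right of $y$.

*Iteration.* Apply $2k$ factors to a configuration $\xi$, with summation points $y_1,\dots,y_{2k}$. The final pattern can prescribe the value one only between the smallest and the largest $y_j$. Writing $A_y=1-(1-A_y)$, we see that a pattern with $n$ ones generates a signed measure of mass at most $2^n$.

Group the points $y_j$ into shells $r_j\ell\le|y_j|<(r_j+1)\ell$. Let $R=\max_jr_j$, and let $N_R$ be the number of particles of $\xi$ in $|y|<(R+1)\ell$. A shell has at most $4\ell$ sites, of which at most $N_R+2k$ are marked. At step $j$, the sum of $|c_y|$ over the shell is therefore at most $e^{-\kappa r_j}[f_j](N_R+2k+4)$. Averaging over $\xi$ with law $P_t^\nu$ bounds the mass by
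$$\prod_j[f_j]\sum_{r_1,\dots,r_{2k}\ge0}e^{-\kappa\sum_jr_j}\Big\langle(N_R+2k+4)^{2k}\,2^{N_R+2k}\Big\rangle .$$
Now use $x^{2k}\le(2k)!\,e^x$. By (2.4), $\langle(2e)^{N_R}\rangle\le e^{C_0(R+1)}$ with an absolute constant $C_0$. The choice $\kappa=C_0+1$ gives (A1).

*Differences of the heat kernel.* We have $T_t\varphi_r=\theta(F_r)$, where
$$F_r(y)=\int_{-\pi}^\pi\frac{dq}{2\pi}\,(e^{-iq}-1)^r\,e^{iqy-2t(1-\cos q)}.$$
Shift the contour by $i\kappa\,\mathrm{sign}(y)/\ell$, which produces a factor $e^{-\kappa|y|/\ell}$. On the new contour, with $q'=\operatorname{Re}q$,
$$|e^{\pm iq}-1|\le C(|q'|+\ell^{-1}),\qquad\operatorname{Re}\,2t(1-\cos q)\ge c\,\ell^2q'^2-C.$$
Since $\int(|p|+1)^{r+1}e^{-cp^2}dp\le C(r+1)!$, we obtain $[F_r]\le r!\,(C/\ell)^{r+1}$.

Finally, take a monomial $\varphi_{r_1}\cdots\varphi_{r_{2k}}$ of order $w$. The $r_j$ are distinct, so $(2k)!\le\prod_j(r_j+1)\le2^w$. By (A1), its contribution to the mass is at most $(C_1\Lambda/\ell)^w$ times its size. The constant monomial contributes mass one. Summing over the monomials of $Y$ proves the lemma. q.e.d.

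## Appendix B. Proof of lemma 3.2

For an antisymmetric polynomial $p$ in $n$ variables, put
$$S_n[p](a,b)=\sum_{a\le x_1<\dots<x_n\le b}p(x_1,\dots,x_n).$$
For $b\ge a-1$, this agrees with a polynomial in $(a,b)$ of degree at most $n+\deg p$. We use the same symbol for that polynomial. It vanishes at $b=a-1$, and also at $b=a$ if $n\ge2$. It satisfies the polynomial identity
$$S_n[p](a,b)-S_n[p](a,b-1)=S_{n-1}[p(\cdot,b)](a,b-1).$$
Set $b=a-1$. For $n=1$ this gives $S_1[p](a,a-2)=-p(a-1)$. For $n=2$ it then gives $S_2[p](a,a-2)=p(a-1,a-1)=0$. By induction, $S_n[p](a,a-2)=0$ for all $n\ge2$. Hence $S_n[p]$ is divisible by $\Pi(b-a)$, where $\Pi(g)=g(g+1)(g+2)$.

The coefficient of $\varphi_{r_1}\cdots\varphi_{r_n}$ in $Y_{a,b}-1$, for even $n\ge2$, is $S_n[p](a,b)$ with $p=\det\binom{x_i}{r_j}$. For a monomial of order at most $K$, this coefficient therefore has the form $\Pi(b-a)Q(a,b)$, with $\deg Q\le K$.

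Let $M$ be the dimension of the space of polynomials of degree at most $K$ in two variables. Take $M$ disjoint open intervals in $(0,\frac12)$, ordered from left to right, and choose $u_i<v_i$ in the $i$th one. A non-zero polynomial cannot vanish on an open set. We can therefore choose the points $(u_i,v_i)$ in turn so that each lowers by one the dimension of the space of polynomials vanishing at all chosen points.

The evaluation matrix at these points is then invertible. For small $\delta$, its inverse remains bounded when each coordinate moves by at most $\delta$. We also take $\delta$ small enough to preserve the ordering and to ensure $b_i-a_i\ge c\Lambda$. After rescaling by $\Lambda$, we obtain weights $\lambda_i$, bounded by a constant depending only on $K$, such that
$$Q(a,b)=\sum_i\lambda_iQ(a_i,b_i)\qquad\text{whenever }\deg Q\le K.$$
The numbers $c_i=\lambda_i\,\Pi(b-a)/\Pi(b_i-a_i)$ have the required properties. q.e.d.

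## Appendix C. Absorption of a zone

We bound the conditional probability $h$, given $\Gamma$, that a zone $[a,b)$ leaves no particle at time $t$. We may assume that the zone is initially non-empty.

Let $b+S_s$ be the path of $\Gamma$ that starts at $b$. Let $U_s$ be the path of the leftmost particle of the zone, before any erasure. Both are simple random walks, and $U$ is independent of $\Gamma$. All paths of the zone lie weakly to the right of $U$. If $U_s\ge b+S_s$ at some time $s\le t$, they have therefore all met $\Gamma$.

Put $s_n=4^n\Lambda^2$ for $n=1,\dots,n_*$, where $n_*$ is the largest integer with $s_{n_*}\le t$. If $t<4\Lambda^2$, the required bound is trivial, so assume $n_*\ge1$. Let $\rho=K+8$. If $S_{s_n}\le\rho\sqrt{s_n}$ for some $n$, then, since $b-U_0\le\Lambda\le\sqrt{s_n}$,
$$h\ge h_*:=\inf_{s\ge1}\Pr\big(U_s-U_0\ge(\rho+1)\sqrt s\big).$$
The central limit theorem shows that $h_*>0$.

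Otherwise $V:=\sum_nS_{s_n}/\sqrt{s_n}$ exceeds $\rho n_*$. With $s_0=0$, we can write
$$V=\sum_jd_j\,(S_{s_j}-S_{s_{j-1}}),\qquad d_j=\sum_{n\ge j}s_n^{-1/2}\le2s_j^{-1/2}\le1.$$
The increments are independent, and $\langle e^{dS_s}\rangle=e^{2s(\cosh d-1)}\le e^{2sd^2}$ for $0\le d\le1$. Thus $\langle e^V\rangle\le e^{8n_*}$. Since $2^{n_*}>\sqrt t/(2\Lambda)$, Markov's inequality gives
$$\Pr(h<h_*)\le e^{-Kn_*}\le C_K(\Lambda/\ell)^K .$$
q.e.d.
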